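\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\pth}{path}
\newcommand{\SDP}{\mathrm{SDP}}

\title{The Optimal Approximation Ratio for Lipschitz Constants of\\ Input Convex Neural Networks at Every Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lipschitz constant of a neural network bounds the effect of input perturbations. Its exact computation is intractable even for two-layer input-convex neural networks (ICNNs), where it amounts to norm maximization over a zonotope. We determine how well it can be approximated, at every depth.

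For every $\ell$ there is a constant $K_\ell$ such that a semidefinite program approximates the $L_2$-Lipschitz constant of ReLU ICNNs with $\ell$ hidden layers within $K_\ell+\varepsilon$ in polynomial time, whereas the factor $K_\ell-\varepsilon$ is NP-hard. We show that $K_1=\sqrt{\pi/2}$ and
$K_\ell=(1+o(1))\sqrt{\ell/(2\ln\ell)}$.
The asymptotically optimal ratio is achieved in polynomial time even if the depth is part of the input. It does not depend on the width, the input dimension, or the weights. For every $L_p$-norm with $p\in[2,\infty]$, we obtain the ratio $O(\sqrt\ell)$.

Convexity is essential. For two-layer ReLU networks with $n$ neurons and output weights of both signs, we prove that the factor $n^{1-\varepsilon}$ is NP-hard, which matches a trivial algorithm.
\end{abstract}

\section{Introduction}

A neural network that is used to make decisions should change its output only slightly when its input changes slightly. The \emph{$L_p$-Lipschitz constant} is the worst-case rate of this change, and upper bounds on it are a basic ingredient of robustness certificates. Such bounds are computed, for example, with semidefinite programs \citep{RSL18,FRHMP19} or with mixed-integer programs \citep{JD20}. For deep networks, the efficient methods may overestimate the true value by a large factor.

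With arbitrary weights, this is unavoidable. For networks with rectified linear unit (ReLU) activations, exact computation is NP-hard with two layers \citep{VS18}, and no multiplicative approximation is possible with three layers unless $\mathrm P=\mathrm{NP}$ \citep{JD20,FGS25}. Both problems are also W[1]-hard with respect to the input dimension~$d$ \citep{FGHS26}.

One may hope that a restricted architecture is easier to certify. A prominent candidate is the \emph{input-convex neural network} (ICNN) of \citet{AXK17}. Its neurons read the input with arbitrary weights and earlier neurons with nonnegative weights, so it computes a convex function. ICNNs are used in control and in optimal transport \citep{CSZ19,MTOL20}. However, \citet{Das26} recently proved that convexity does not rescue exact computation. For every rational $p\in(1,\infty)$, the $L_p$-Lipschitz constant of a two-layer ICNN is W[1]-hard with respect to $d$. This answered a question of \citet{FGHS25}; see \citet{DJ26} for independent work on $p=2$. \citet{Das26} close by asking which restrictions do lead to tractability.

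The yes- and no-instances in these reductions differ by a tiny factor. For certification, a bound that is provably within a moderate factor of the truth would be enough. So the question of whether convexity helps is still open in the form that matters most: \emph{how well can the Lipschitz constant of an ICNN be approximated in polynomial time?}

With one hidden layer, the problem is norm maximization over a zonotope. For $p=2$, the optimal ratio is then $\sqrt{\pi/2}$ \citep{Nes98,BRS17}. For deeper ICNNs, the guarantees we are aware of hold for arbitrary convex bodies. They give the ratio $O(\sqrt{d/\log d})$ \citep{BGKKLS01}, or they need time exponential in~$d$.

\subsection{Our Contributions}
We answer the question for the $L_2$-norm at every depth. For each number $\ell$ of hidden layers, we define a constant $K_\ell$ as the integrality gap of an explicit semidefinite program (SDP). We prove that $K_\ell$ is the exact threshold of polynomial-time approximability, unless $\mathrm P=\mathrm{NP}$, and that
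\[
K_\ell=(1+o(1))\sqrt{\frac{\ell}{2\ln\ell}}\qquad(\ell\to\infty).
\]

In Section~\ref{sec:sdp}, we introduce the SDP. It has one matrix of order $d+1$ per neuron. In Section~\ref{sec:upper}, we prove that it approximates the $L_2$-Lipschitz constant of every ICNN within $(1+o(1))\sqrt{\ell/(2\ln\ell)}$, and always within $\sqrt{1+2\pi\ell}$ (Theorem~\ref{thm:algorithm}). To our knowledge, this is the first approximation guarantee for deep ICNNs that depends only on the depth. The main difficulty is that sums and maxima alternate $\ell$ times, so we cannot afford to lose a constant factor per layer. We use the Gaussian width as a potential: every neuron either increases it noticeably or is almost redundant.

In Section~\ref{sec:hardness}, we turn every integrality gap instance into an NP-hardness reduction \emph{of the same depth}. Hence no polynomial-time algorithm beats $K_\ell$, for any $\ell$ (Theorem~\ref{thm:hardness}). The key is a dictatorship test that reveals its randomness one layer at a time. The Unique Games Conjecture is not needed.

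In Section~\ref{sec:lp}, we treat $p\in[2,\infty]$. For every fixed finite $p\ge2$, the optimal ratio has order $\sqrt{\ell/\log\ell}$. For $p=\infty$, it lies between $K_\ell$ and $(1+o(1))\sqrt\ell$ (Theorem~\ref{thm:lp}).

In Section~\ref{sec:general}, we show that these guarantees are due to convexity. For two-layer networks with $n$ neurons and arbitrary weights, approximation within $n^{1-\varepsilon}$ is NP-hard, while the ratio $n+1$ is trivial (Theorem~\ref{thm:general}). The inapproximability results cited above need three layers.

\subsection{Further Related Work}
\citet{WPJ22} relate SDP bounds for two-layer networks to Grothendieck-type inequalities. They approximate the maximum over all activation patterns, feasible or not. By Theorem~\ref{thm:general}, such guarantees cannot extend to the true Lipschitz constant of general networks. For ICNNs, the range $p\ge2$ is the natural one. For $p\in(1,2)$, one hidden layer already expresses the $\infty\to q$ matrix norm with $q>2$, which is NP-hard to approximate within any constant \citep{BV11}. The case $p=1$ is solvable in polynomial time \citep{FGHS26}. For the role of depth in the expressivity of ICNNs, see \citet{BBHRY25}.

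Several of our tools come from approximation algorithms. The SDP multiplies linear constraints by a moment matrix, in the spirit of \citet{LS91}. Ratios of order $q/\log q$ are familiar from binary constraint satisfaction over an alphabet of size $q$ \citep{KKT16}, and \citet{BLN21} relate the approximability of quadratic maximization to type and cotype. Since $\ell$ hidden layers can compute a sum of maxima of $\ell+1$ linear functions, the order $\sqrt{\ell/\log\ell}$ is expected for this special case. Our analysis shows that nesting and sharing of neurons cost nothing more.

Converting integrality gaps into dictatorship tests is the paradigm of \citet{Rag08} and \citet{RS09}, who assume the Unique Games Conjecture. The route to NP-hardness through Smooth Label Cover is due to \citet{GRSW16} and \citet{BRS17}. The encoding by Boolean functions that covers $p>2$ follows \citet{BGGLT19}. The truncation in Section~\ref{sec:lp} is a classical step in proofs of Grothendieck's inequality; see \citet{AN06}. Section~\ref{sec:general} uses the idea of merging many linear equations into one, as in \citet{FR06}.

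\section{Preliminaries}\label{sec:prelims}

\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{0,t\}$, and $e_i$ is the $i$-th standard basis vector. The letters $Z,Z_0,Z_1,\dots$ denote independent standard Gaussian variables. For $f\colon\R^d\to\R$, let $L_p(f)=\sup_{x\ne y}|f(x)-f(y)|/\norm{x-y}_p$. Inequalities between functions are meant pointwise on $\R^d$.

\textbf{Polytopes and Gaussian Width.}
The \emph{support function} of a polytope $P\subset\R^d$ is $h_P(x)=\max_{y\in P}y^\top x$. Its \emph{Gaussian width} is $\gw(P)=\E h_P(g)\ge0$, where $g\sim N(0,I_d)$. Both are monotone under inclusion and linear under nonnegative Minkowski combinations. If $P$ contains $0$ and $c$, then
\begin{equation}\label{eq:segment}
\gw(P)\ge\E(c^\top g)_+=\norm{c}_2/\sqrt{2\pi}.
\end{equation}

\textbf{Input-convex Networks.}
An ICNN with $\ell$ hidden layers has a set $V$ of hidden neurons, divided into layers $1,\dots,\ell$, and an output unit $o$ in layer $\ell+1$. Thus a two-layer network has $\ell=1$. Put $V^+=V\cup\{o\}$. Each $v\in V^+$ has an input weight $w_v\in\R^d$, a bias $b_v\in\R$, and weights $a_{vu}\ge0$ for $u\in V$, where $a_{vu}=0$ unless $u$ lies in an earlier layer than $v$. For a family $(t_u)_{u\in V}$ of numbers, vectors, functions, or polytopes, we abbreviate
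\[
\bar t_v\coloneqq\sum_{u\in V}a_{vu}t_u\qquad(v\in V^+).
\]
For $v$ in the first layer, this is $0$ or $\{0\}$. The network computes
\[
z_v(x)=\bigl(w_v^\top x+b_v+\bar z_v(x)\bigr)_+\quad(v\in V),\qquad f(x)=w_o^\top x+b_o+\bar z_o(x).
\]
As in \citet{AXK17}, every layer may read the input. Without these connections, the next lemma reduces the problem to $\ell=1$. Our algorithms allow connections between any two layers, while our hard instances only connect consecutive layers.

\begin{lemma}\label{lem:homogeneous}
Let $f$ be computed by an ICNN, and let $f_0$ be computed by the same ICNN with all biases set to zero. Then $L_p(f)=L_p(f_0)=\max_{\norm x_p\le1}f_0(x)$.
\end{lemma}
\begin{proof}
The difference $f-f_0$ is bounded, so $(f(y+tx)-f(y))/t\to f_0(x)$ as $t\to\infty$. Hence $f_0(x)\le L_p(f)\norm x_p$. By convexity, the quotient is nondecreasing in $t$, so $f(y+x)-f(y)\le f_0(x)$. The same argument applies to $f_0$ in place of $f$.
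\end{proof}

From now on, all ICNNs are bias-free. The same limit argument covers every convex nondecreasing activation with finite asymptotic slopes $s_-\le s_+$: it can be replaced by $s_-t+(s_+-s_-)t_+$. So our algorithms also apply to ICNNs with softplus or leaky ReLU activations.

\textbf{Tree Networks.}
An ICNN is a \emph{tree network} if every $u\in V$ feeds exactly one unit $\pa(u)$, and does so with weight~$1$. We call $u$ a \emph{child} of $\pa(u)$. We write $\pth(v)$ for the set of hidden neurons on the path from $v$ to $o$, including $v$; thus $\pth(o)=\emptyset$. Every ICNN can be \emph{unrolled} into a tree network with the same depth and the same function. Take one neuron for each directed path from some $u\in V$ to $o$, and give it the input weight $w_u$ times the product of the weights on the path. There are at most $(|V|+1)^\ell$ such paths.

\subsection{Problem Definitions}
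Throughout, $p$ is a fixed rational number or $\infty$.
\begin{center}
\begin{minipage}{0.92\linewidth}
\textsc{ICNN $L_p$-Lipschitz Constant}\\[2pt]
\begin{tabular}{@{}ll}
\textbf{Input:}& An ICNN with rational weights that computes $f\colon\R^d\to\R$.\\
\textbf{Task:}& Compute $L_p(f)$.
\end{tabular}
\end{minipage}
\end{center}
An algorithm \emph{approximates} the problem \emph{within} $\alpha$ if it outputs a number $A$ with $L_p(f)\le A\le\alpha L_p(f)$. Proofs that are omitted from the main text are given in Appendix~\ref{app:proofs}.

\section{A Semidefinite Relaxation for Input-convex ReLU Networks}\label{sec:sdp}

Let $p\in[2,\infty]$. A symmetric matrix $M$ indexed by $0,\dots,d$ defines a linear functional on polynomials of degree at most two by $M[x_ix_j]=M_{ij}$, where $x_0=1$. We call these polynomials \emph{quadratics}. A nonnegative quadratic is a sum of squares of affine functions. Hence $M\succeq0$ and $q\ge0$ imply $M[q]\ge0$.

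For an ICNN $\mathcal N$, let $\SDP_p(\mathcal N)$ be the maximum of
\[
\val\coloneqq\sum_{v\in V^+}M_v[w_v^\top x]
\]
over all families $(M_v)_{v\in V^+}$ of symmetric matrices with
\begin{align}
&M_o\succeq0,\qquad M_o[1]=1,\qquad 0\preceq M_u\preceq\sum_{v\in V^+}a_{vu}M_v\quad(u\in V),\label{eq:flow}\\
&\bigl\|(M_o[x_i^2])_{i\in[d]}\bigr\|_{p/2}\le1.\label{eq:normconstraint}
\end{align}
For $p\in\{2,\infty\}$ this is a semidefinite program, and for the other $p$ it is still convex. The \emph{mean} $\mu$ and the \emph{covariance} $\Sigma\succeq0$ of a solution are given by $\mu_i=M_o[x_i]$ and $\Sigma_{ij}=M_o[x_ix_j]-\mu_i\mu_j$. Intuitively, $M_o$ holds the moments of a random input, and $M_u$ holds the same moments weighted by the derivative of the output with respect to the preactivation of $u$.

\begin{lemma}\label{lem:relaxation}
Let $\xi$ be a random vector with $\norm{(\E\xi_i^2)_{i\in[d]}}_{p/2}\le1$. There is a feasible solution with $\val=\E f(\xi)$ and $M_o[q]=\E q(\xi)$ for all quadratics $q$. In particular, $L_p(f)\le\SDP_p(\mathcal N)$.
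\end{lemma}
\begin{proof}
For an input $x$, put $\lambda_o=1$ and, going backwards, $\lambda_u=\mathbf 1[z_u>0]\sum_{v\in V^+}a_{vu}\lambda_v$. Then
\[
\sum_{u\in V}\lambda_u(w_u^\top x+\bar z_u)=\sum_{u\in V}\lambda_uz_u=\sum_{v\in V^+}\lambda_v\bar z_v .
\]
Hence $f(x)=\sum_{v\in V^+}\lambda_vw_v^\top x$. Take $M_v[q]=\E[\lambda_v(\xi)q(\xi)]$.
\end{proof}

\begin{lemma}\label{lem:solve}
Given a rational ICNN $\mathcal N$ and a rational $\varepsilon>0$, one can approximate $\SDP_p(\mathcal N)$ within $1+\varepsilon$ in polynomial time.
\end{lemma}

The constant in our main result is the integrality gap on trees:
\[
K_\ell\coloneqq\sup\frac{\SDP_2(\mathcal T)}{L_2(f)}.
\]
The supremum ranges over all tree networks $\mathcal T$ with real weights, $\ell$ hidden layers, and any input dimension that compute a function $f\ne0$.

\textbf{The Polytope of an ICNN.}
Let $m_v\coloneqq w_v+\bar m_v$ for $v\in V^+$. This is the gradient at $v$ when all neurons are active. For $v\in V$, put
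\[
c_v\coloneqq-m_v,\qquad P_v\coloneqq\conv(\{c_v\}\cup\bar P_v).
\]
By induction, every $P_v$ contains the origin. Since $z_v-m_v^\top x=\max\{c_v^\top x,\ \bar z_v-\bar m_v^\top x\}$, induction also gives
\begin{equation}\label{eq:polytope}
h_{P_v}(x)=z_v(x)-m_v^\top x,\qquad f(x)=m_o^\top x+h_{\bar P_o}(x).
\end{equation}
So $L_p(f)$ is the maximum of the dual norm over the polytope $m_o+\bar P_o$. For $\ell=1$, this polytope is a zonotope.

\textbf{Certificates.}
To bound the SDP from above, we replace each $h_{P_v}$ by a quadratic. A \emph{certificate} is a family $(q_v)_{v\in V}$ of quadratics with
\[
q_v(x)\ge c_v^\top x\qquad\text{and}\qquad q_v\ge\bar q_v\qquad\text{for all }v\in V.
\]

\begin{lemma}\label{lem:duality}
Every solution of \eqref{eq:flow} and every certificate satisfy $\val\le M_o[m_o^\top x+\bar q_o]$.
\end{lemma}
\begin{proof}
The quadratics $r_v=q_v+m_v^\top x$ satisfy $r_v\ge0$ and $r_v-\bar r_v\ge w_v^\top x$. Therefore
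\[
\val\le M_o[w_o^\top x]+\sum_{v\in V}M_v[r_v-\bar r_v]
=M_o[w_o^\top x+\bar r_o]+\sum_{u\in V}\Bigl(M_u-\sum_{v\in V^+}a_{vu}M_v\Bigr)[r_u].
\]
The last sum is nonpositive by \eqref{eq:flow}, and $w_o^\top x+\bar r_o=m_o^\top x+\bar q_o$.
\end{proof}

\section{Approximation Guarantee for the \texorpdfstring{$L_2$}{L2}-Lipschitz Constant}\label{sec:upper}

We construct a certificate whose Gaussian mean is not much larger than that of $f$. The loss is
\[
\alpha_\ell\coloneqq\min\Bigl\{\sqrt{2\pi\ell},\ \min_{t>0}\Bigl(\frac{\sqrt\ell}{t}+\sqrt{2\pi\bigl(1+1/\eta(t)\bigr)}\Bigr)\Bigr\},
\qquad \eta(t)\coloneqq\E(Z/t-1)_+ .
\]
Fix $\delta\in(0,1)$ and take $t=\sqrt{2(1-\delta)\ln\ell}$. Then $\eta(t)\ge\Pr[Z\ge t+1]/t=\ell^{-(1-\delta)-o(1)}$, so the summand involving $\eta(t)$ is negligible. As $\delta$ is arbitrary,
\begin{equation}\label{eq:alpha}
\alpha_\ell\le(1+o(1))\sqrt{\ell/(2\ln\ell)}.
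\end{equation}

\textbf{Growth of the Width.}
The first ingredient says that adding a distant point increases the Gaussian width.

\begin{lemma}\label{lem:growth}
Let $C\subset\R^d$ be a polytope, let $c\in\R^d$, and let $\delta$ be the Euclidean distance from $c$ to $C$. Then
\[
\gw(\conv(\{c\}\cup C))\ge\gw(C)+\E\bigl(\delta Z-\gw(C)\bigr)_+ .
\]
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Choose a unit vector $e$ with $c^\top e-h_C(e)=\delta$. Write a standard Gaussian vector as $g=Ze+g'$, where $g'\perp e$ is independent of $Z$. For $Z\ge0$, subadditivity of $h_C$ gives
\[
c^\top g-h_C(g)\ge\delta Z+c^\top g'-h_C(g').
\]
We have $\E c^\top g'=0$, and $\E h_C(g')\le\gw(C)$ by Jensen's inequality. Applying Jensen's inequality again,
\[
\E\bigl[(c^\top g-h_C(g))_+\,\big|\,Z\bigr]\ge(\delta Z-\gw(C))_+ .
\]
For $Z<0$, this holds because the right side is zero. The expectation of the left side is the increase in width.
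\end{proof}

\textbf{Quadratic Majorants.}
The second ingredient builds quadratics from a potential that grows along the network. The point is that the constant term is paid once, and not once per layer.

\begin{lemma}\label{lem:majorant}
Let $g\sim N(0,I_d)$ and $A>0$. For $v\in V$, let $y_v\in\R^d$ and $\omega_v\ge0$ satisfy $\omega_v\ge\bar\omega_v$. In each of the following cases, there are nonnegative quadratics $q_v$ with $q_v\ge y_v^\top x$ and $q_v\ge\bar q_v$ that obey the stated bound.
\begin{enumerate}
\item[(a)] If $\norm{y_v}_2\le A\omega_v$ for all $v$, then $\E\bar q_o(g)\le A\sqrt\ell\,\bar\omega_o$.
\item[(b)] If $\norm{y_v}_2^2\le A^2\omega_v(\omega_v-\bar\omega_v)$ for all $v$, then $\E\bar q_o(g)\le A\,\bar\omega_o$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $Q_v=\bar Q_v+(y_v^\top x)^2/\omega_v$. If $\omega_v=0$, then $y_v=0$ and we omit the last term. For $\lambda>0$, put
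\[
q_v=\lambda\omega_v+Q_v/(4\lambda).
\]
Clearly $q_v\ge\bar q_v$ and $q_v\ge0$. The inequality of arithmetic and geometric means gives $q_v\ge y_v^\top x$.

Let $T_v=\E Q_v(g)=\bar T_v+\norm{y_v}_2^2/\omega_v$. In case (a), induction gives $T_v\le iA^2\omega_v$ for $v$ in layer $i$. In case (b), it gives $T_v\le A^2\omega_v$. Thus $\bar T_o\le B^2\bar\omega_o$ with $B=A\sqrt\ell$ or $B=A$, respectively. The choice $\lambda=B/2$ yields $\E\bar q_o(g)\le B\bar\omega_o$.
\end{proof}

We now split the neurons into two kinds. A neuron whose point $c_v$ is far from what has been built so far increases the width, so it falls under case (b). For every other neuron, we only need to pay for a short error vector, which falls under case (a).

\begin{proposition}\label{prop:certificate}
Let $g\sim N(0,\Sigma)$ with $\Sigma\succ0$. Every ICNN with $\ell$ hidden layers has a certificate with $\E\bar q_o(g)\le\alpha_\ell\,\E f(g)$.
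\end{proposition}
\begin{proof}
After a linear change of variables, we may assume $\Sigma=I_d$. Then $\E f(g)=\gw(\bar P_o)$ by \eqref{eq:polytope}. By \eqref{eq:segment}, Lemma~\ref{lem:majorant}(a) applies with $y_v=c_v$, $\omega_v=\gw(P_v)$, and $A=\sqrt{2\pi}$. This gives the factor $\sqrt{2\pi\ell}$.

For the other bound, fix $t>0$ and write $\eta=\eta(t)$. Layer by layer, we define polytopes $C_v$ with $0\in C_v\subseteq P_v$, and we set $\omega_v=\gw(C_v)$. Note that $\bar\omega_v=\gw(\bar C_v)$. Call $v$ \emph{far} if $\dist(c_v,\bar C_v)>\bar\omega_v/t$, and \emph{near} otherwise. Put
\[
C_v=\begin{cases}\conv(\{c_v\}\cup\bar C_v)&\text{if $v$ is far,}\\ \bar C_v&\text{if $v$ is near.}\end{cases}
\]

\emph{Far neurons.} If $v$ is far, then Lemma~\ref{lem:growth} gives $\omega_v\ge(1+\eta)\bar\omega_v$. Equivalently, $\omega_v\le(1+1/\eta)(\omega_v-\bar\omega_v)$. Together with \eqref{eq:segment},
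\[
\norm{c_v}_2^2\le2\pi\omega_v^2\le2\pi(1+1/\eta)\,\omega_v(\omega_v-\bar\omega_v).
\]
Apply Lemma~\ref{lem:majorant}(b) with $y_v=c_v$ for far neurons and $y_v=0$ for near neurons. Call the resulting quadratics $q'_v$. By induction, $q'_v\ge h_{C_v}$ for all $v$.

\emph{Near neurons.} If $v$ is near, then $c_v=c'_v+y_v$ with $c'_v\in C_v$ and $\norm{y_v}_2\le\omega_v/t$. Apply Lemma~\ref{lem:majorant}(a) with these $y_v$, with $y_v=0$ for far neurons, and with $A=1/t$. Call the resulting quadratics $q''_v$.

Let $q_v=q'_v+q''_v$. Then $q_v\ge\bar q_v$. For a far neuron, $q_v\ge q_v'\ge c_v^\top x$. For a near neuron, $q_v\ge h_{C_v}(x)+y_v^\top x\ge c_v^\top x$. So $(q_v)$ is a certificate, and
\[
\E\bar q_o(g)\le\Bigl(\sqrt{2\pi(1+1/\eta)}+\frac{\sqrt\ell}{t}\Bigr)\bar\omega_o .
\]
Finally, $\bar\omega_o=\gw(\bar C_o)\le\gw(\bar P_o)$.
\end{proof}

\begin{proposition}\label{prop:rounding}
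Consider a solution of \eqref{eq:flow} with mean $\mu$ and covariance $\Sigma$, and let $g\sim N(0,\Sigma)$. Then
\[
\val\le f(\mu)+\alpha_\ell\,\E f(g).
\]
\end{proposition}
\begin{proof}
Adding $\varepsilon I_d$ to the lower right block of $M_o$ preserves \eqref{eq:flow}, $\val$, and $\mu$. By continuity, we may therefore assume $\Sigma\succ0$. Let $(q_v)$ be the certificate from Proposition~\ref{prop:certificate}. Since $h_{P_v}(\mu)\ge c_v^\top\mu$ and $h_{P_v}(\mu)\ge h_{\bar P_v}(\mu)$, the quadratics $h_{P_v}(\mu)+q_v(x-\mu)$ also form a certificate. The matrix $M_o$ is the moment matrix of $\mu+g$. So Lemma~\ref{lem:duality} and \eqref{eq:polytope} give
\[
\val\le m_o^\top\mu+h_{\bar P_o}(\mu)+\E\bar q_o(g)\le f(\mu)+\alpha_\ell\,\E f(g).\qedhere
\]
\end{proof}

The analysis is asymptotically tight. The examples are averages of randomly rotated maxima.

\begin{proposition}\label{prop:gap}
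For every $\ell\ge1$,
\[
K_\ell\ge\frac{\ell}{\sqrt{\ell+1}\;\E\max\{Z_0,\dots,Z_\ell\}}\ge\frac{\ell}{\sqrt{2(\ell+1)\ln(\ell+1)}}.
\]
Moreover, $K_1=\sqrt{\pi/2}$.
\end{proposition}

\begin{theorem}\label{thm:algorithm}
Every ICNN $\mathcal N$ with $\ell$ hidden layers satisfies
\[
L_2(f)\le\SDP_2(\mathcal N)\le\sqrt{1+\alpha_\ell^2}\;L_2(f).
\]
We have $K_\ell=(1+o(1))\sqrt{\ell/(2\ln\ell)}$. For every $\varepsilon>0$, \textsc{ICNN $L_2$-Lipschitz Constant} can be approximated in polynomial time
\begin{enumerate}
\item[(i)] within $\sqrt{1+\alpha_\ell^2}+\varepsilon$ if $\ell$ is part of the input, where $\sqrt{1+\alpha_\ell^2}=(1+o(1))K_\ell$, and
\item[(ii)] within $K_\ell+\varepsilon$ if $\ell$ is fixed.
\end{enumerate}
\end{theorem}
\begin{proof}
For $p=2$, constraint \eqref{eq:normconstraint} reads $\norm\mu_2^2+\tr\Sigma\le1$. Proposition~\ref{prop:rounding} and the Cauchy--Schwarz inequality give
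\[
\val\le L_2(f)\bigl(\norm\mu_2+\alpha_\ell\sqrt{\tr\Sigma}\bigr)\le\sqrt{1+\alpha_\ell^2}\,L_2(f).
\]
The lower bound on the SDP is Lemma~\ref{lem:relaxation}. In particular, $K_\ell\le\sqrt{1+\alpha_\ell^2}$, and the asymptotics follow from \eqref{eq:alpha} and Proposition~\ref{prop:gap}. For (i), apply Lemma~\ref{lem:solve} to $\mathcal N$. For (ii), apply it to the unrolled network, which has polynomial size when $\ell$ is fixed.
\end{proof}

\section{Hardness Reduction for \textsc{ICNN \texorpdfstring{$L_p$}{Lp}-Lipschitz Constant}}\label{sec:hardness}

We now show that $K_\ell$ cannot be improved. We reduce from the following gap problem, whose hardness is implicit in \citet{BRS17}. A vector $\theta\in(\R^R)^m$ consists of blocks $\theta_1,\dots,\theta_m\in\R^R$, and $\E_j$ denotes the average over $j\in[m]$.

\begin{lemma}\label{lem:subspace}
For every $\delta>0$, there is an $R$ such that it is NP-hard to distinguish the following cases for a linear subspace $H\subseteq(\R^R)^m$ given by rational equations.
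\begin{itemize}
\item \emph{Yes:} $H$ contains a vector all of whose blocks are standard basis vectors.
\item \emph{No:} Every $\theta\in H$ satisfies $\E_j\norm{\theta_j}_\infty\le\delta\,(\E_j\norm{\theta_j}_2^2)^{1/2}$.
\end{itemize}
\end{lemma}

\textbf{The Test.}
We need an ICNN that is large on standard basis vectors and small on vectors without large coordinates. We build it from an SDP solution on a tree network. Call a solution of $\SDP_2$ \emph{strict} if $0\prec M_u\prec M_{\pa(u)}$ for all $u\in V$, $M_o\succ0$, and $\norm\mu_2^2+\tr\Sigma<1$.

The idea is as follows. Along a single path of the tree, the SDP solution behaves like a decreasing sequence of events. We sample these events independently for each of $R$ coordinates, and a neuron of the test sees only the events on its own path. A standard basis vector can follow the events of its coordinate and collects the SDP value. For a spread vector, the events average out to Gaussians, and the test can do no better than the original network on a Gaussian input.

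\begin{proposition}\label{prop:test}
Let $\mathcal T$ be a tree network with $\ell$ hidden layers that computes $f$. Consider a strict solution of $\SDP_2(\mathcal T)$ with value $\val$, mean $\mu$, and covariance $\Sigma$. There is a constant $C>0$ such that, for every $R\ge1$, some ICNN with $\ell$ hidden layers computes a function $\Gamma\colon\R\times\R^R\to\R$ with
\begin{align}
\Gamma(1,e_i)&\ge\val&&\text{for all }i\in[R],\label{eq:complete}\\
\Gamma(s,\theta)&\le L_2(f)\sqrt{s^2\norm\mu_2^2+\norm\theta_2^2\tr\Sigma}+C\norm\theta_\infty&&\text{for all }(s,\theta).\label{eq:sound}
\end{align}
\end{proposition}
\begin{proof}
\textbf{A Gaussian model of the solution.}
We define centered, jointly Gaussian vectors $G_v\in\R^{d+1}$. Let $G_o\sim N(0,M_o)$. For $v\in V$, put
\[
G_v=M_vM_{\pa(v)}^{-1}G_{\pa(v)}+N_v,
\]
where the $N_v$ are independent of each other and of $G_o$, with covariance $M_v-M_vM_{\pa(v)}^{-1}M_v\succeq0$. By induction, $\E[G_vG_u^\top]=M_v$ whenever $u\in\pth(v)\cup\{o\}$.

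Let $A_v$ be coordinate $0$ of $G_v$, and let $X\in\R^d$ consist of the other coordinates of $G_o$. With $r_v\coloneqq M_v[1]$, we obtain
\begin{equation}\label{eq:moments}
\E[A_vA_u]=r_v\quad(u\in\pth(v)\cup\{o\}),\qquad \E[A_v\,w_v^\top X]=M_v[w_v^\top x].
\end{equation}
Also $X=\mu A_o+g$, where $g\sim N(0,\Sigma)$ is independent of $A_o$.

For $v\in V$, let $\rho_v=r_v/r_{\pa(v)}\in(0,1)$ and $Y_v=A_v-\rho_vA_{\pa(v)}$. By \eqref{eq:moments}, $Y_v$ is uncorrelated with $A_u$ for every proper ancestor $u$ of $v$. Hence $A_o$ and the $Y_u$ with $u\in\pth(v)$ are independent. The variance of $Y_v$ is $r_{\pa(v)}\rho_v(1-\rho_v)$. With $\beta_u\coloneqq\E[gY_u]/\E[Y_u^2]\in\R^d$, we have
\begin{equation}\label{eq:conditional}
\E[g\mid Y_{\pth(v)}]=\sum_{u\in\pth(v)}\beta_uY_u .
\end{equation}
The variable $A_v$ is a linear combination of $A_o$ and the $Y_u$ with $u\in\pth(v)$. All of these are uncorrelated with $g-\sum_{u\in\pth(v)}\beta_uY_u$. Therefore
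\begin{equation}\label{eq:objective}
\E\Bigl[A_v\,w_v^\top\Bigl(\mu A_o+\sum_{u\in\pth(v)}\beta_uY_u\Bigr)\Bigr]=M_v[w_v^\top x]\qquad(v\in V^+).
\end{equation}

\textbf{Construction.}
Let $\xi_1,\dots,\xi_R$ be independent and uniform on $[0,1]$, and put $B_{v,i}=\mathbf 1[\xi_i\le r_v]$. Then $B_{o,i}=1$, and along each path the $B_{v,i}$ have the same second moments as the $A_v$. Let $\F_v$ be the finite $\sigma$-field generated by the $B_{u,i}$ with $u\in\pth(v)$ and $i\in[R]$. For an input $(s,\theta)$, define the random variables
\begin{align*}
S_u&=\sum_{i=1}^R\theta_i\bigl(B_{u,i}-\rho_uB_{\pa(u),i}\bigr),\\
\psi_v&=w_v^\top\Bigl(s\mu+\sum_{u\in\pth(v)}\beta_uS_u\Bigr)+\sum_{c:\,\pa(c)=v}\E\bigl[(\psi_c)_+\mid\F_v\bigr].
\end{align*}
The field $\F_o$ is trivial, and we set $\Gamma(s,\theta)=\psi_o$. This function is computed by an ICNN with one neuron for each $v\in V$ and each atom of $\F_v$. The preactivation of this neuron is the value of $\psi_v$ on the atom, and the weights between neurons are conditional probabilities. Placing it in layer $\ell+1-|\pth(v)|$ gives $\ell$ hidden layers in which only consecutive layers are connected.

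\textbf{Basis vectors.}
Let $(s,\theta)=(1,e_i)$. The first summand of $\psi_v$, multiplied by $B_{v,i}$, has the same expectation as the left side of \eqref{eq:objective}, because the second moments agree. For a child $c$ of $v$, we have $B_{v,i}(\psi_c)_+\ge B_{c,i}\psi_c$. Since $B_{v,i}$ is $\F_v$-measurable,
\[
\E[B_{v,i}\psi_v]\ge M_v[w_v^\top x]+\sum_{c:\,\pa(c)=v}\E[B_{c,i}\psi_c].
\]
Summing over $v\in V^+$ gives \eqref{eq:complete}.

\textbf{The Gaussian version of the test.}
Fix $(s,\theta)$ and let $\tau=\norm\theta_2$. For $y\in\R^{\pth(v)}$, define
\[
J_v(y)=w_v^\top\Bigl(s\mu+\sum_{u\in\pth(v)}\beta_uy_u\Bigr)+\sum_{c:\,\pa(c)=v}\E\bigl(J_c(y,\tau Y_c)\bigr)_+ .
\]
All $J_v$ are Lipschitz with a constant $\Lambda$ that does not depend on $R$, $s$, or $\theta$. Let $\phi_v=w_v^\top x+\bar z_v$ be the preactivation of $v$ in $\mathcal T$. We claim that
\[
J_v(\tau Y_{\pth(v)})\le\E\bigl[\phi_v(s\mu+\tau g)\mid Y_{\pth(v)}\bigr].
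\]
If this holds for a child $c$ of $v$, then Jensen's inequality gives
$(J_c(\tau Y_{\pth(c)}))_+\le\E[z_c(s\mu+\tau g)\mid Y_{\pth(c)}]$.
Now condition on $Y_{\pth(v)}$, which is independent of $Y_c$, sum over the children, and use \eqref{eq:conditional}. This proves the claim for $v$. At the root, it yields
\begin{equation}\label{eq:gaussianvalue}
J_o\le\E f(s\mu+\tau g)\le L_2(f)\sqrt{s^2\norm\mu_2^2+\tau^2\tr\Sigma}.
\end{equation}

\textbf{Spread vectors.}
It remains to show that $|\psi_o-J_o|\le C\norm\theta_\infty$. We may assume $\theta\ne0$. Let $W_1$ denote the Wasserstein distance between two laws on $\R$, that is, the largest difference in expectation of a $1$-Lipschitz function. Put $D_v=\E|\psi_v-J_v(S_{\pth(v)})|$. Since $S_{\pth(v)}$ is $\F_v$-measurable, the two recursions give
\begin{equation}\label{eq:recursion}
D_v\le\sum_{c:\,\pa(c)=v}\Bigl(D_c+\Lambda\,\E\,W_1\bigl(\operatorname{Law}(S_c\mid\F_v),\operatorname{Law}(\tau Y_c)\bigr)\Bigr).
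\end{equation}

We use the mean central limit theorem (see \citealp{Gol10}). It states that a sum of independent centered variables $U_i$ of total variance $\sigma^2>0$ has $W_1$-distance at most $C_0\sum_i\E|U_i|^3/\sigma^2$ from $N(0,\sigma^2)$, where $C_0$ is an absolute constant.

Condition on $\F_v$, and let $I=\{i:B_{v,i}=1\}$ and $\tau_I^2=\sum_{i\in I}\theta_i^2$. Then $S_c=\sum_{i\in I}\theta_i(B_{c,i}-\rho_c)$, where the $B_{c,i}$ with $i\in I$ are independent Bernoulli variables with mean $\rho_c$. Each summand is bounded by $\norm\theta_\infty$. So $S_c$ is within distance $C_0\norm\theta_\infty$ of $N(0,\tau_I^2\rho_c(1-\rho_c))$. This Gaussian is within distance $|\tau_I-\tau\sqrt{r_v}|$ of the law $N(0,\tau^2r_v\rho_c(1-\rho_c))$ of $\tau Y_c$. Finally, $\tau_I^2$ has mean $r_v\tau^2$ and variance at most $r_v\sum_i\theta_i^4$, so
\[
\E|\tau_I-\tau\sqrt{r_v}|\le\frac{\E|\tau_I^2-r_v\tau^2|}{\tau\sqrt{r_v}}\le\frac{(\sum_i\theta_i^4)^{1/2}}{\tau}\le\norm\theta_\infty .
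\]
Thus \eqref{eq:recursion} gives $D_o\le|V|\Lambda(C_0+1)\norm\theta_\infty$. Together with \eqref{eq:gaussianvalue}, this proves \eqref{eq:sound}.
\end{proof}

\begin{theorem}\label{thm:hardness}
For every fixed $\ell\ge1$, $p\in[2,\infty]$, and $1\le\alpha<K_\ell$, it is NP-hard to approximate \textsc{ICNN $L_p$-Lipschitz Constant} within $\alpha$ on networks with $\ell$ hidden layers.
\end{theorem}
\begin{proof}
\textbf{Choice of constants.}
Choose $\varepsilon>0$ with $(K_\ell-2\varepsilon)/(1+2\varepsilon)>\alpha$. Fix a tree network with $\ell$ hidden layers, $L_2(f)=1$, and a solution of value greater than $K_\ell-\varepsilon$. The solution with $M_o=\operatorname{diag}(1,\frac1{2d},\dots,\frac1{2d})$ and $M_u=\frac12M_{\pa(u)}$ is strict. Mixing in a small multiple of it, we may assume that our solution is strict as well. Then there is a rational $\kappa\in(0,1)$ with $\norm\mu_2^2\le\kappa$ and $\tr\Sigma\le1-\kappa$. Write
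\[
|(s,\theta)|\coloneqq\sqrt{\kappa s^2+(1-\kappa)\norm\theta_2^2}.
\]
Take $C$ from Proposition~\ref{prop:test}. Let $R$ be given by Lemma~\ref{lem:subspace} for $\delta=\varepsilon\sqrt{1-\kappa}/C$, and let $\Gamma$ be the test for this $R$.

The function $\Gamma$ is positively homogeneous and depends continuously on its weights. Rounding them gives an ICNN with rational weights whose function $\Gamma'$ satisfies $|\Gamma'(s,\theta)-\Gamma(s,\theta)|\le\varepsilon|(s,\theta)|$ everywhere. All objects chosen so far are constants of the reduction.

\textbf{Construction.}
Let $H\subseteq(\R^R)^m$ be an instance from Lemma~\ref{lem:subspace}, and write $\kappa=k_0/(k_0+k_1)$ with positive integers $k_0,k_1$. The input coordinates of our network are indexed by $\Omega=\Omega_0\,\dot\cup\,\Omega_1$, where
\[
|\Omega_0|=k_0m2^R,\qquad\Omega_1=[k_1]\times[m]\times\{\pm1\}^R .
\]
For $x\in\R^\Omega$, let $s(x)$ be the average of $x$ over $\Omega_0$. Let $\hat\theta_{j,i}(x)$ be the average of $x_{(k,j,\sigma)}\sigma_i$ over $k\in[k_1]$ and $\sigma\in\{\pm1\}^R$. Let $\theta(x)$ be the orthogonal projection of $\hat\theta(x)$ onto $H$. These are rational linear maps that can be computed in polynomial time. We output the ICNN for
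\[
F(x)=\E_j\,\Gamma'(s(x),\theta_j(x)),
\]
which has $\ell$ hidden layers. Put $\norm x_{(p)}=|\Omega|^{-1/p}\norm x_p$. Bessel's inequality and $p\ge2$ give
\begin{equation}\label{eq:bessel}
\E_j|(s(x),\theta_j(x))|^2\le\norm x_{(2)}^2\le\norm x_{(p)}^2 .
\end{equation}

\textbf{Correctness.}
In a yes-instance, $H$ contains a vector $(e_{i_1},\dots,e_{i_m})$. Set $x=1$ on $\Omega_0$ and $x_{(k,j,\sigma)}=\sigma_{i_j}$. Then $\norm x_{(p)}=1$, $s(x)=1$, and $\theta_j(x)=e_{i_j}$. By \eqref{eq:complete}, $F(x)\ge K_\ell-2\varepsilon$.

In a no-instance, let $\norm x_{(p)}\le1$. By \eqref{eq:bessel}, $\E_j\norm{\theta_j(x)}_2^2\le1/(1-\kappa)$. Hence \eqref{eq:sound} and \eqref{eq:bessel} give
\[
F(x)\le(1+\varepsilon)\,\E_j|(s(x),\theta_j(x))|+C\,\E_j\norm{\theta_j(x)}_\infty\le1+\varepsilon+\frac{C\delta}{\sqrt{1-\kappa}}=1+2\varepsilon .
\]
So $|\Omega|^{1/p}L_p(F)$ is at least $K_\ell-2\varepsilon$ in a yes-instance and at most $1+2\varepsilon$ in a no-instance. An approximation within $\alpha$ distinguishes the two cases.
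\end{proof}

Theorems~\ref{thm:algorithm} and~\ref{thm:hardness} together show that $K_\ell$ is the exact approximation threshold for $p=2$.

\section{Approximation for \texorpdfstring{$L_p$}{Lp}-norms with \texorpdfstring{$p\in[2,\infty]$}{p in [2,infinity]}}\label{sec:lp}

Proposition~\ref{prop:rounding} does not use the norm constraint, so it applies to every $p$. For large $p$, a Gaussian vector lies far outside the unit ball, and we truncate it.

\begin{theorem}\label{thm:lp}
Let $p\in[2,\infty]$, and let $\mathcal N$ be an ICNN with $\ell$ hidden layers.
\begin{enumerate}
\item[(i)] If $p<\infty$, then $\SDP_p(\mathcal N)\le\bigl(1+(\E|Z|^p)^{1/p}\alpha_\ell\bigr)L_p(f)$.
\item[(ii)] If $T>0$ satisfies $\alpha_\ell e^{-T^2/4}<1$, then
$\displaystyle\SDP_p(\mathcal N)\le\frac{1+\alpha_\ell T}{1-\alpha_\ell e^{-T^2/4}}\,L_p(f)$.
\end{enumerate}
Hence \textsc{ICNN $L_p$-Lipschitz Constant} can be approximated in polynomial time within $(1+o(1))\sqrt\ell$ for every $p\in[2,\infty]$. For every fixed finite $p\ge2$, the optimal ratio is $\Theta(\sqrt{\ell/\log\ell})$, unless $\mathrm P=\mathrm{NP}$.
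\end{theorem}
\begin{proof}
Take an optimal solution, let $g\sim N(0,\Sigma)$, and put $\sigma_i=\sqrt{\Sigma_{ii}}$. By \eqref{eq:normconstraint}, $\norm\mu_p\le1$ and $\norm\sigma_p\le1$. So Proposition~\ref{prop:rounding} gives
\[
\SDP_p(\mathcal N)\le L_p(f)+\alpha_\ell\,\E f(g).
\]
For (i), use $\E\norm g_p\le(\sum_i\E|g_i|^p)^{1/p}\le(\E|Z|^p)^{1/p}$.

For (ii), write $g=g'+g''$, where $g'_i$ is the point of $[-T\sigma_i,T\sigma_i]$ closest to $g_i$. Then $f(g')\le TL_p(f)$. Moreover,
\[
\E(g''_i)^2=\frac{2\sigma_i^2}{\sqrt{2\pi}}\int_0^\infty t^2e^{-(T+t)^2/2}\,dt\le\sigma_i^2e^{-T^2/2}.
\]
Lemma~\ref{lem:relaxation}, applied to $e^{T^2/4}g''$, shows that $\E f(g'')\le e^{-T^2/4}\,\SDP_p(\mathcal N)$. Since $f$ is subadditive,
\[
\SDP_p(\mathcal N)\le L_p(f)+\alpha_\ell\bigl(TL_p(f)+e^{-T^2/4}\,\SDP_p(\mathcal N)\bigr),
\]
which is (ii). For large $\ell$, take $T=\sqrt{2\ln\ell}$. By \eqref{eq:alpha}, $\alpha_\ell e^{-T^2/4}\to0$ and $\alpha_\ell T\le(1+o(1))\sqrt\ell$. The last claims now follow from Lemmas~\ref{lem:relaxation} and~\ref{lem:solve} and Theorem~\ref{thm:hardness}.
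\end{proof}

\section{Hardness for Two-Layer Networks Without Convexity}\label{sec:general}

Now consider networks $f(x)=\sum_{i=1}^n\pm(w_i^\top x+b_i)_+$ with biases and arbitrary signs. Using $t_+=(t+|t|)/2$ and merging neurons with the same hyperplane, we can write
\[
f(x)=c_0^\top x+\beta_0+\sum_{i=1}^{n'}\pm|c_i^\top x+\beta_i|
\]
with $n'\le n$ distinct hyperplanes. The gradient jumps by $\pm2c_i$ across the $i$-th hyperplane, and $c_0$ is the average of the gradients at the two ends of a generic line. So $L_p(f)$ lies between the maximum and the sum of the dual norms of $c_0,\dots,c_{n'}$. This gives the ratio $n+1$. Essentially nothing better is possible.

\begin{theorem}\label{thm:general}
For every fixed $p\in[1,\infty]$ and $\varepsilon\in(0,1)$, it is NP-hard to approximate the $L_p$-Lipschitz constant of a two-layer ReLU network with $n$ hidden neurons within $n^{1-\varepsilon}$.
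\end{theorem}
\begin{proof}
For every $\delta>0$, it is NP-hard to approximate the independence number $\alpha(G)$ of an $m$-node graph within $m^{1-\delta}$ \citep{Zuc07}. Let $G$ have node set $[m]$, and let $k=\lceil6/\varepsilon\rceil$.

\textbf{Construction.}
The input is $(x,y)\in\R^m\times\R$. Define the affine functions $r_0=y$ and, for $v\in[m]$, $r_{2v-1}=x_v-1$ and $r_{2v}=x_v$. Number the $k$-tuples of nodes by $j=1,\dots,J$, where $J=m^k$. The set $I_j$ consists of $0$, of $2v-1$ for every node $v$ of tuple $j$, and of $2u$ for every neighbor $u$ of such a node. With $B=8m$ and $\gamma=\frac14B^{-2mJ}$, put
\[
H_j=\sum_{i\in I_j}B^{-ij}r_i,\qquad f=\sum_{j=1}^J\bigl((H_j+\gamma)_+-(H_j-\gamma)_+\bigr).
\]
The network has $n=2m^k$ neurons and polynomial encoding size. We claim that
\begin{equation}\label{eq:sandwich}
\alpha(G)^k\le L_p(f)\le2\bigl(\alpha(G)^k+(2m+1)^2\bigr).
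\end{equation}

\textbf{Lower bound.}
Let $x$ be the indicator vector of a maximum independent set, and let $y=0$. Then $H_j=0$ for all $\alpha(G)^k$ tuples from this set. The corresponding summands of $f$ have slope $1$ in $y$, and all other summands are nondecreasing in $y$.

\textbf{Upper bound.}
Fix a point at which no $|H_j|$ equals $\gamma$. Call $j$ \emph{active} if $|H_j|<\gamma$. The gradient of $f$ is the sum of the $\nabla H_j$ over the active $j$, and $\norm{\nabla H_j}_1\le2$. So it suffices to count the active indices.

Suppose first that $|r_i|<1/2$ for all $i\in I_j$. Then all nodes of tuple $j$ lie in the set
\[
\{v: |x_v-1|<1/2\text{ and }|x_u|<1/2\text{ for all neighbors $u$ of $v$}\}.
\]
This set is independent, so there are at most $\alpha(G)^k$ such indices.

For every other active $j$, the largest term of $H_j$ in absolute value, say with index $i$, has absolute value at least $2\gamma$. The at most $2m$ other terms must cancel at least half of it. So some $i'\ne i$ satisfies
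\[
\frac1{4m}\le B^{(i-i')j}\,\frac{|r_{i'}|}{|r_i|}\le1 .
\]
Since $B>4m$, each pair $(i,i')$ satisfies this for at most one $j$. This proves \eqref{eq:sandwich}.

For large $m$, an approximation of $L_p(f)$ within $n^{1-\varepsilon}$ therefore approximates $\alpha(G)^k$ within $m^{k(1-\varepsilon)+3}$. Taking $k$-th roots, it approximates $\alpha(G)$ within $m^{1-\varepsilon/2}$.
\end{proof}

\section{Conclusion}
Input convexity does not make the Lipschitz constant easy to compute exactly, but it changes the approximability completely. Without convexity, one hidden layer already rules out any substantial improvement over the trivial ratio. With convexity, the ratio depends only on the depth. For the $L_2$-norm, its optimal value is the integrality gap $K_\ell=(1+o(1))\sqrt{\ell/(2\ln\ell)}$ of a natural semidefinite program.

Some questions remain. We know no closed form for $K_\ell$ when $\ell\ge2$, and we do not know whether unrolling is necessary to achieve exactly this ratio. For $p=\infty$, our bounds differ by a factor of order $\sqrt{\log\ell}$. The approximability of general two-layer networks in fixed-parameter time with respect to $d$ is not settled by Theorem~\ref{thm:general}. Our results also do not address whether the exact problem on zonotopes lies in W[1], as asked by \citet{Das26}.

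\section{AI Use Statement}
This paper, including its proofs, was produced by a large language model. It has not been refereed or formally verified.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:solve}}
\begin{proof}
Let $N$ be the encoding size of the network. Delete all neurons from which the output cannot be reached, since their matrices must be zero. Regard the feasible set as a convex body in the coordinates other than $M_o[1]$.

We have $\tr M_o\le d+1$ and $M_u\preceq\nu_uM_o$, where $\nu_u$ is the total weight of all paths from $u$ to $o$. So the body lies in a ball of radius $2^{N^{O(1)}}$. It contains a ball of radius $2^{-N^{O(1)}}$ around the rational point
\[
M_o=\operatorname{diag}\bigl(1,\tfrac1{2d},\dots,\tfrac1{2d}\bigr),\qquad M_u=\tfrac12\sum_{v\in V^+}a_{vu}M_v .
\]
Weak membership can be tested in polynomial time. Hence the ellipsoid method computes the optimum up to an additive error $\delta$ in time polynomial in $N$ and $\log(1/\delta)$ \citep[Chapter~4]{GLS88}.

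To obtain a relative error, let $t$ be the largest of the values $f(\pm e_i)$. If $t\le0$, then subadditivity gives $f\le0$ and hence $f=0$. In this case the optimum is $0$ by Proposition~\ref{prop:rounding}. Otherwise, $t$ is a positive rational lower bound on the optimum with polynomial encoding size. We take $\delta=\varepsilon t/2$ and add $\delta$ to the computed value.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}
\begin{proof}
\textbf{The network.}
Let $d>\ell$. For an orthonormal frame $U=(u_0,\dots,u_\ell)$ in $\R^d$, put $f_U(x)=\max_ju_j^\top x$. This function is computed by a path of $\ell$ neurons:
\[
z_0=0,\qquad z_j=\bigl((u_{j-1}-u_j)^\top x+z_{j-1}\bigr)_+\quad(j\in[\ell]),\qquad f_U=u_\ell^\top x+z_\ell .
\]
Let $g\sim N(0,I_d)$. For a uniformly random frame and a unit vector $x$, rotation invariance gives
\[
\E f_U(x)=\frac{\E\max\{Z_0,\dots,Z_\ell\}}{\E\norm g_2}\eqqcolon\lambda_d .
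\]
Draw $N$ independent frames, and let $f$ be the average of their functions. It is computed by a tree network with $\ell$ hidden layers. All $f_U$ are $1$-Lipschitz, so the law of large numbers holds uniformly on the unit sphere. Thus $L_2(f)\to\lambda_d$ almost surely as $N\to\infty$.

\textbf{The SDP value.}
Fix a frame $U$, and let $u^*$ be the average of its vectors. Let $J$ be uniform on $\{0,\dots,\ell\}$. Let $g'$ be an independent standard Gaussian vector in the orthogonal complement of $\operatorname{span}\{u_j-u^*\}$, and put
\[
\xi_U=\bigl(\sqrt{\ell+1}\,(u_J-u^*)+g'\bigr)/\sqrt d .
\]
The matrix $\sum_j(u_j-u^*)(u_j-u^*)^\top$ is the orthogonal projection onto this span. So $\xi_U$ has mean $0$ and covariance $I_d/d$. Moreover,
\[
\E f_U(\xi_U)\ge\E u_J^\top\xi_U=\frac{\ell}{\sqrt{d(\ell+1)}} .
\]
Apply Lemma~\ref{lem:relaxation} to each of the $N$ paths with its own vector $\xi_U$. The resulting solutions have the same matrix $M_o$, so together they form a solution for the tree network. Its value is at least $\ell/\sqrt{d(\ell+1)}$.

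Let $N\to\infty$ and then $d\to\infty$. Since $\E\norm g_2/\sqrt d\to1$, we obtain the first inequality. The second is the standard bound $\E\max\{Z_0,\dots,Z_\ell\}\le\sqrt{2\ln(\ell+1)}$.

\textbf{One hidden layer.}
Since $\E\max\{Z_0,Z_1\}=1/\sqrt\pi$, we have $K_1\ge\sqrt{\pi/2}$. The converse is the argument of \citet{Nes98}. For a tree network with $\ell=1$, write $f(x)=c^\top x+\frac12\sum_{v\in V}|w_v^\top x|$, where $c=w_o+\frac12\sum_{v\in V}w_v$. For $\lambda>0$, the quadratic $(w_v^\top x+\lambda)^2/(4\lambda)$ is nonnegative and at least $w_v^\top x$. Using $0\preceq M_v\preceq M_o$ and optimizing $\lambda$, we get
\[
M_v[w_v^\top x]\le\tfrac12M_o[w_v^\top x]+\tfrac12\sqrt{M_o[(w_v^\top x)^2]}.
\]
Also $M_o[c^\top x]\le\sqrt{M_o[(c^\top x)^2]}$. Let $g$ now be centered Gaussian with covariance $(M_o[x_ix_j])_{i,j\in[d]}$. Then $\E\norm g_2\le1$, and
\[
\val\le\sqrt{\tfrac\pi2}\;\E\Bigl[|c^\top g|+\tfrac12\sum_{v\in V}|w_v^\top g|\Bigr]
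=\sqrt{\tfrac\pi2}\;\E\max\{f(g),f(-g)\}\le\sqrt{\tfrac\pi2}\,L_2(f).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:subspace}}
We follow the decoding argument of \citet{BRS17}. An instance of \textsc{Smooth Label Cover} consists of a regular graph on $[m]$ and a map $\pi_{e,j}\colon[R]\to[R']$ for every edge $e$ and each of its endpoints $j$. A labeling $(i_j)_{j\in[m]}\in[R]^m$ \emph{satisfies} the edge $e=\{j,j'\}$ if $\pi_{e,j}(i_j)=\pi_{e,j'}(i_{j'})$.

\begin{theorem}[\citealp{GRSW16}; see also \citealp{BRS17}]\label{thm:slc}
For every $\zeta>0$ there is an integer $t$ such that for every $\gamma>0$ there are $R,R'$ with the following property. It is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a $\zeta$-fraction of them. This holds even under the following promises.
\begin{enumerate}
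\item[(1)] For every node $j$ and all labels $i\ne i'$, at most a $\gamma$-fraction of the edges $e$ at $j$ have $\pi_{e,j}(i)=\pi_{e,j}(i')$.
\item[(2)] Every fiber of every map $\pi_{e,j}$ has at most $t$ elements.
\item[(3)] Every set containing a $\lambda$-fraction of the nodes induces at least a $\lambda^2/2$-fraction of the edges.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
We may assume $\delta\le1$. Put $\beta=\delta/3$ and $\zeta=\beta^{12}/128$, and take $t$ from Theorem~\ref{thm:slc}. Then put $D=16t^2/\beta^4$ and $\gamma=\beta^4/(4D^2)$. Given an instance, let $H$ be defined by the equations
\[
\sum_{i\in\pi_{e,j}^{-1}(k)}\theta_{j,i}=\sum_{i\in\pi_{e,j'}^{-1}(k)}\theta_{j',i}\qquad\text{for all edges }e=\{j,j'\}\text{ and all }k\in[R'].
\]
A labeling that satisfies all edges gives $(e_{i_1},\dots,e_{i_m})\in H$.

Conversely, suppose that $\theta\in H$ satisfies $\E_j\norm{\theta_j}_2^2=1$ and $\E_j\norm{\theta_j}_\infty>3\beta$. We construct a labeling that satisfies more than a $\zeta$-fraction of the edges. Let
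\[
W=\{j:\norm{\theta_j}_\infty\ge\beta,\ \norm{\theta_j}_2\le1/\beta\}.
\]
The blocks that violate the first condition contribute at most $\beta$ to $\E_j\norm{\theta_j}_\infty$, and so do those that violate the second. So $W$ contributes more than $\beta$, and the Cauchy--Schwarz inequality gives $|W|\ge\beta^2m$. By (3), $W$ induces at least a $\beta^4/2$-fraction of the edges.

For $j\in W$, define
\[
A_j=\{i:|\theta_{j,i}|\ge\beta/2\},\qquad B_j=\{i:|\theta_{j,i}|\ge\beta/(4t)\}.
\]
Then $1\le|A_j|\le4/\beta^4$ and $|B_j|\le D$. Call an edge $e$ inside $W$ \emph{good} if $\pi_{e,j}$ is injective on $B_j$ at both endpoints $j$. By (1) and regularity, at most a $\gamma D^2$-fraction of all edges lie inside $W$ and are not good. Hence at least a $\beta^4/4$-fraction of all edges are good.

Let $e=\{j,j'\}$ be good. Choose $i$ with $|\theta_{j,i}|\ge\beta$, and put $k=\pi_{e,j}(i)$. No other element of the fiber $\pi_{e,j}^{-1}(k)$ lies in $B_j$. By (2), the sum of $\theta_j$ over this fiber has absolute value at least $3\beta/4$. The same then holds for the sum of $\theta_{j'}$ over $\pi_{e,j'}^{-1}(k)$. This fiber contains at most one element of $B_{j'}$, and its other elements contribute at most $\beta/4$. So it contains an element of $A_{j'}$.

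Label every $j\in W$ independently with a uniformly random element of $A_j$. Every good edge is satisfied with probability at least $\beta^8/16$. The expected fraction of satisfied edges is therefore at least $\beta^{12}/64>\zeta$.
\end{proof}

\end{document}
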